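\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\SS{\mathrm{S}}
\def\PSLF{\mathrm{PSL}_2(\F_7)}
\def\Cr{\mathrm{Cr}}
\def\Br{\mathrm{Br}}
\def\Nm{\mathrm{N}}
\def\Un{\mathrm{U}}
\def\cor{\mathrm{cor}}
\def\ch{\mathrm{char}}
\def\Spec{\mathrm{Spec}}
\def\z{\mathbf{z}}

\title[Locally conjugate embeddings of the Klein simple group]{Locally conjugate embeddings of the Klein simple group into the Cremona group of rank three}
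\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a continuum of embeddings of $\PSLF$ into the complex Cremona group of rank three that are conjugate to each other on every Sylow subgroup, although no two of their images become conjugate in a Cremona group of any rank. The construction works in every characteristic. In rank six we obtain a continuum of stably non-conjugate embeddings that are linearizable on all proper subgroups.
\end{abstract}

\maketitle

The ground field $k$ is algebraically closed. Its characteristic is arbitrary unless we specify it.

\section{Introduction}
\label{section:intro}

Let $\Cr_n(k)$ be the Cremona group of rank $n$, that is, the group of $k$-automorphisms of the field $k(x_1,\ldots,x_n)$. Prokhorov \cite{Pr12} determined the finite simple non-abelian subgroups of $\Cr_3(\C)$ up to isomorphism. One of them is the Klein group $G=\PSLF$ of order $168$. The study of its conjugacy classes was begun by Cheltsov and Shramov, who used equivariant birational rigidity of two Fano threefolds to prove the following

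\begin{theorem}[{\cite{ChSh12}}]
\label{theorem:three}
The subgroups of $\Cr_3(\C)$ isomorphic to $G$ form at least three conjugacy classes.
\end{theorem}

\begin{example}[{\cite{Ah17}}]
Let $S$ be the double plane branched over the Klein quartic. The actions of $G$ on $\P^2\times\P^1$ and $S\times\P^1$ are not conjugate in $\Cr_3(\C)$. Together with the two rigid actions of \cite{ChSh12}, they give four classes.
\end{example}

We know of no better bound in the literature. Further del Pezzo fibrations with an action of $G$ were studied in \cite{Ok15} and \cite{Kr16}, where the results are about non-rationality. For the group $\mathrm{A}_5$, which acts on $\P^1$, Krylov \cite{Kr20} found continuous families of non-conjugate embeddings into $\Cr_3(\C)$.

A complex representation of a finite group is determined by its restrictions to cyclic subgroups, and cohomology classes are detected on Sylow subgroups. So, besides counting embeddings of $G$, one may ask how many of them remain when their restrictions to subgroups are prescribed.

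\begin{definition}
Two embeddings $G\hookrightarrow\Cr_n(k)$ are \emph{conjugate on} a subgroup $H\subset G$ if their restrictions to $H$ are conjugate homomorphisms. An embedding is \emph{linear on} $H$ if it is conjugate on $H$ to the embedding that acts on $x_1,x_2,x_3$ by the three-dimensional representation $W$ of Appendix~\ref{section:group} and fixes the other variables. Two subgroups of $\Cr_n(k)$ are \emph{stably conjugate} if they are conjugate in $\Cr_N(k)\supset\Cr_n(k)$ for some $N\geqslant n$.
\end{definition}

Our main result says that the number of remaining embeddings can be as large as the cardinality of the Cremona group allows.

\begin{theorem}
\label{theorem:main}
Suppose that $k$ is not algebraic over a finite field. Then there are a set $T$ of cardinality $|k|$ and embeddings $\iota_t\colon G\hookrightarrow\Cr_3(k)$, $t\in T$, with the following properties.
\begin{itemize}
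\item[(i)] Any two of them are conjugate on every proper subgroup of $G$ that is not isomorphic to $\SS_4$, in particular on every Sylow subgroup. They are linear on every subgroup without elements of order $4$.
\item[(ii)] If $s\ne t$, then $\iota_s(G)$ and $\iota_t(G)$ are not stably conjugate.
\item[(iii)] If $s\ne t$ and $\ch(k)\ne 2$, then $\iota_s(H)$ and $\iota_t(H)$ are not stably conjugate for any subgroup $H\cong\SS_4$.
\end{itemize}
\end{theorem}

The embeddings $\iota_t$ come from an explicit family of conic bundles over $\P^2$ with a parameter $t\in k^*$. For $k=\C$ one can take for $T$ any transcendence basis over $\Q$, and for $k=\overline{\Q}$ the set of odd primes. A small addition to the proof deals with the closures of finite fields and gives the following

\begin{corollary}
\label{corollary:count}
For every algebraically closed field $k$ and every $n\geqslant 3$, the subgroups of $\Cr_n(k)$ isomorphic to $G$ form exactly $|k|$ conjugacy classes, and exactly $|k|$ stable conjugacy classes.
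\end{corollary}

This includes the characteristics $2$, $3$ and $7$, which divide $|G|$. Over $\C$, a few more variables allow us to remove the exception made for $\SS_4$ and to make all the restrictions linear.

\begin{theorem}
\label{theorem:higher}
For each $n\geqslant 4$ there is a continuum of embeddings $G\hookrightarrow\Cr_n(\C)$ whose images are pairwise not stably conjugate, and such that
\begin{itemize}
\item[(i)] they are linear on every proper subgroup not isomorphic to $\SS_4$;
\item[(ii)] if $n\geqslant 5$, any two of them are conjugate on every proper subgroup;
\item[(iii)] if $n\geqslant 6$, they are linear on every proper subgroup.
\end{itemize}
\end{theorem}

Thus an action of $G$ need not be stably linearizable even if the actions of all its proper subgroups are linearizable. A related failure was found by Scavia \cite{Sc26}, who showed that versality is not detected on Sylow subgroups. By Theorem~\ref{theorem:main}(iii), the exception for $\SS_4$ is necessary for our complex threefolds. We have not been able to answer the following

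\begin{question}
Does $\Cr_3(\C)$ or $\Cr_4(\C)$ admit infinitely many non-conjugate embeddings of $G$ that are conjugate on every proper subgroup?
\end{question}

Here is the idea of the proof of Theorem~\ref{theorem:main}. Let $C\subset G$ be cyclic of order $4$, and let $D$ be its normalizer, a Sylow $2$-subgroup. By corestriction, a $C$-invariant rational function $f$ on $\P^2$ defines a $G$-equivariant conic bundle whose total space is rational. We move $f$ by a one-parameter group of birational transformations of $\P^2$ that commutes with $D$. This does not change the actions of the Sylow subgroups. Each of the resulting threefolds carries a non-trivial unramified $C$-equivariant Brauer class. When $t$ is small for some valuation of $k$, the function $f_t$ is close to a constant away from the $D$-invariant line. A $G$-invariant valuation cannot be centered on this line, because $W$ is irreducible. Hence the unramified classes of the member $t$ become trivial in the residue field of every $G$-invariant extension of our valuation. This fails for a member whose parameter is a unit.

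Unramified Brauer classes of conic bundles go back to Artin and Mumford \cite{ArMu72}. The group we use is a valuation-theoretic form of the invariant $H^1(C,\mathrm{Pic})$ of Bogomolov and Prokhorov \cite{BoPr13}. Specialization arguments for stable birational types are due to Voisin \cite{Vo15}, Nicaise and Shinder \cite{NiSh19}, Kontsevich and Tschinkel \cite{KoTs19}, and, with a group action, Kresch and Tschinkel \cite{KrTs22}. The idea of separating two members of a family by degenerating one of them appears in \cite{Sh19}.

Section~\ref{section:preliminaries} fixes the language and lists the known results that we use. Sections~\ref{section:plane} and~\ref{section:conic} deal with the action of $G$ on $\P^2$ and with the conic bundles. Theorem~\ref{theorem:main} and Corollary~\ref{corollary:count} are proved in Section~\ref{section:main}, and Theorem~\ref{theorem:higher} in Section~\ref{section:higher}. Appendix~\ref{section:group} contains the facts about $G$, its subgroups $C\subset D\subset H_1,H_2$ and the representation $W$ that are used throughout.

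\section{Preliminaries}
\label{section:preliminaries}

Let $H$ be a finite group. An \emph{$H$-field} is a finitely generated extension $M$ of $k$ with a faithful action of $H$ by $k$-automorphisms. Conjugacy classes of embeddings $H\hookrightarrow\Cr_n(k)$ are isomorphism classes of $H$-fields that are purely transcendental of degree $n$ over $k$. The symbols $\z$, $\z'$ denote finite sets of independent $H$-invariant variables. Two $H$-fields $M$ and $M'$ are \emph{stably isomorphic} if $M(\z)\cong M'(\z')$ for some $\z$ and $\z'$. The next lemma is a standard consequence of Galois descent for vector spaces.

\begin{lemma}[no-name lemma]
\label{lemma:no-name}
Let $M$ be an $H$-field, and let $V$ be a representation of $H$ over $k$. Then the function fields of $V$ and of $\P(V)$ over $M$, with the diagonal action, are of the form $M(\z)$.
\end{lemma}

We identify $H^2(H,M^*)$ with the subgroup of $\Br(M^H)$ split by $M$. A character $\psi\in\mathrm{Hom}(H,\Q/\Z)=H^2(H,\Z)$ and a non-zero $a\in M^H$ define the class $(\psi,a)=\psi\cup a$. We use the following facts (see \cite{GiSz06}).
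\begin{itemize}
\item If $\psi$ has order $2$, then $(\psi,a)$ is the class of the conic over $M^H$ obtained by descent from the conic $\zeta\zeta'=a$ over $M$. Here $\ker(\psi)$ fixes $\zeta$ and $\zeta'$, and the other elements of $H$ interchange them.
\item If $H$ is cyclic and $\psi$ is injective, then $(\psi,a)=0$ if and only if $a$ is a norm from $M$.
\item Severi--Brauer varieties with the same class are stably birational. The classes split by the function field of a Severi--Brauer variety are the multiples of its class (Amitsur's theorem).
\end{itemize}

Let $C$ be a cyclic group of order $4$, and let $E$ be a $C$-field. We write $\Nm(e)=\prod_{g\in C}g(e)$ for $e\in E^*$, and call such elements \emph{norms}.

\begin{definition}
A non-zero element $a\in E^C$ is \emph{unramified} if for every discrete valuation $w\colon E^*\twoheadrightarrow\Z$ that is trivial on $k$, the integer $w(a)$ is divisible by the order of the stabilizer $C_w$ of $w$. We denote by $\Un(E)$ the group of unramified elements modulo norms.
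\end{definition}

Norms are clearly unramified, and all elements of $k^*$ are norms. Both notions depend only on the image of $C$ in $\mathrm{Aut}(E)$.

The last result of this section is needed only in Section~\ref{section:higher}.

\begin{theorem}[{\cite[\S3]{KoTs19}}]
\label{theorem:KT}
Let $\Phi$ be a field of characteristic zero. Let $\mathcal{X}$ be a regular integral scheme, flat and proper over $\Phi[[\pi]]$, whose special fiber is supported on a simple normal crossing divisor with components $\Delta_i$, $i\in I$. Put $\Delta_J=\bigcap_{i\in J}\Delta_i$. Then the element
$$
\sum_{\varnothing\ne J\subset I}(-1)^{|J|-1}\big[\Delta_J\times\A^{|J|-1}\big]
$$
of the free abelian group on birational classes of irreducible $\Phi$-varieties depends only on the birational class of the generic fiber over $\Phi((\pi))$. Here the class of a smooth scheme is the sum of the classes of its components.
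\end{theorem}

\section{Projective plane}
\label{section:plane}

The group $G$ acts on the space $W$ of linear forms in $x_1,x_2,x_3$, hence on $\P^2$ and on its function field $L$. The line $Lx_3$ contains a non-zero invariant vector by Hilbert's Theorem~90. So an embedding of $G$ is linear on $H$ exactly when the corresponding $H$-field is isomorphic to $L(\z)$.

We choose coordinates $x,y$ on the affine plane $\A^2=\{x_3\ne 0\}$, generators $\rho,\tau$ of the dihedral group $D$ with $C=\langle\rho\rangle$, a polynomial $\theta$, and automorphisms $\varphi_t$ of $k[x,y]$ for $t\in k^*$, as in the following table, where $i^2=-1$.

\begin{center}\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $\ch(k)\ne 2$ & $\ch(k)=2$\\
\hline
$x,\ y$ & $(x_1+ix_2)/x_3,\ \ (x_1-ix_2)/x_3$ & $x_1/x_3,\ \ x_2/x_3$\\
\hline
$\rho(x),\ \rho(y)$ & $ix,\ \ -iy$ & $x+1,\ \ y+x$\\
\hline
$\tau(x),\ \tau(y)$ & $y,\ \ x$ & $x,\ \ y+x$\\
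\hline
$\varphi_t(x),\ \varphi_t(y)$ & $tx,\ \ ty$ & $x,\ \ y+t^{-1}$\\
\hline
$\theta$ & $x^4+xy$ & $y^2+y+x^3+x^2$\\
\hline
$\theta'=\tau(\theta)$ & $y^4+xy$ & $y^2+y+x^3+x$\\
\hline
\end{tabular}
\end{center}

In both cases $\varphi_t$ commutes with $D$, and $\theta$ and $\theta'$ are $C$-invariant.

\begin{lemma}
\label{lemma:theta}
The polynomials $\theta-a$ and $\theta'-a$, where $a\in k^*$, are irreducible and pairwise non-proportional. The ring $k[x,y]$ is finite over $k[\theta,\theta']$. Every $C$-fixed point of $\A^2$ satisfies $\theta=0$.
\end{lemma}

\begin{proof}
Let $\ch(k)\ne2$. Then $\theta-a$ is linear in $y$ with coprime coefficients, and $\theta'-a=\tau(\theta-a)$. The monomials $x^py^q$ with $p,q\leqslant 3$ generate $k[x,y]$ over $k[\theta,\theta']$, by induction on the degree. The only $C$-fixed point is the origin.

Let $\ch(k)=2$. Then our polynomials are Weierstrass cubics. The element $x$ is integral over $k[\theta+\theta']$, and $y$ is integral over $k[x,\theta]$. There are no $C$-fixed points. Non-proportionality is clear in both cases.
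\end{proof}

Valuations below may have any value group. A valuation $v$ of $k$, with ring $\mathcal{O}$, maximal ideal $\mathfrak{m}$ and residue field $\kappa$, is called \emph{admissible} if $\ch(k)=2$ or $\ch(\kappa)\ne2$. In this case $G$ acts by matrices in $\mathrm{GL}_3(\mathcal{O})$, the field $\kappa$ is algebraically closed, and $W,x,y,\theta$ reduce to the same objects over $\kappa$.

\begin{lemma}
\label{lemma:integral}
Let $v$ be an admissible valuation, and let $H\subset G$ be a subgroup that acts irreducibly on the reduction of $W$. If $w$ is an $H$-invariant valuation of $L$ extending $v$, then $w(x)\geqslant0$ and $w(y)\geqslant0$.
\end{lemma}

\begin{proof}
Since $w$ is invariant, the map $g\mapsto w(g(x_3)/x_3)$ is a homomorphism from $H$ to a torsion-free group. So it is zero. By irreducibility, three of the forms $g(x_3)$ are linearly independent modulo $\mathfrak{m}$. Hence $x_1$ and $x_2$ are their linear combinations with coefficients in $\mathcal{O}$.
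\end{proof}

\section{Conic bundles}
\label{section:conic}

Let $\chi$ be the character of order $2$ of $C$. Let $\chi_1$ be its extension to $D$ that vanishes on $\tau$. Let $H$ be one of the groups $D$, $H_1$, $H_2$, $G$, let $M$ be an $H$-field, and let $f\in M^C$ be non-zero. Put
$$
\alpha_f=\cor_C^H(\chi,f)\in H^2(H,M^*)\subset\Br(M^H).
$$

\begin{lemma}
\label{lemma:restriction}
The following assertions hold.
\begin{itemize}
\item[(i)] The class $\alpha_f$ vanishes on every subgroup without elements of order~$4$.
\item[(ii)] If $D\subset H'\subset H$, then the restriction of $\alpha_f$ to $H'$ is $\cor_C^{H'}(\chi,f)$. Its restriction to $D$ is $(\chi_1,f\tau(f))$.
\item[(iii)] One has $\alpha_{af}=\alpha_f$ for every non-zero $a\in M^D$.
\item[(iv)] The class $\alpha_f$ is the class of a smooth conic over $M^H$.
\end{itemize}
\end{lemma}

\begin{proof}
By the double coset formula, the restriction of $\alpha_f$ to a subgroup $H'$ is a sum over double cosets $H'gC$. The term of $g$ is the corestriction to $H'$ of the restriction of $g(\chi,f)$ to $H'\cap gCg^{-1}$. Since $\chi$ vanishes on the proper subgroups of $C$, this term is zero unless $gCg^{-1}\subset H'$. This proves (i).

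Suppose that $D\subset H'$. All cyclic subgroups of order $4$ of $H'$ are conjugate in $H'$, and the normalizer of $C$ is $D$. So $gCg^{-1}\subset H'$ implies $g\in H'$, and only one term is left. The projection formula gives $\cor_C^D(\chi,f)=(\chi_1,f\tau(f))$. This proves (ii). It also proves (iii), because $(\chi_1,a^2)=0$.

Finally, $2\alpha_f=0$, so the index of $\alpha_f$ is a power of $2$. By (ii), it divides $2[H:D]$, and $[H:D]$ is odd. Thus the index is at most $2$.
\end{proof}

\begin{definition}
We denote by $M_f$ the function field over $M$ of the conic with class $\alpha_f$, with its natural action of $H$.
\end{definition}

The conic splits over $M$, so $M_f$ is purely transcendental of degree one over $M$. By Lemma~\ref{lemma:restriction}(ii), the construction commutes with restriction to subgroups containing $D$. As a $D$-field,
\begin{equation}
\label{equation:conic}
M_f=M(\zeta),\qquad \rho(\zeta)=\frac{f\tau(f)}{\zeta},\qquad \tau(\zeta)=\zeta.
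\end{equation}

We also need a stably isomorphic field on which the whole group $G$ acts by explicit formulas. This is the generic splitting field of a crossed product (cf.~\cite{Ro63}). Let $H=G$. Fix a $2$-cocycle $c$ of $G$ with values in $\Z[G/C]$ whose class corresponds to $\chi\in H^2(C,\Z)$ under Shapiro's isomorphism. The homomorphism $\Z[G/C]\to M^*$ given by $gC\mapsto g(f)$ takes $c$ to a cocycle $c_f$ representing $\alpha_f$. The values of $c_f$ are Laurent monomials in the conjugates of $f$, with exponents independent of $k$, $M$ and $f$. Let $\widetilde{M}_f$ be the function field of $\P^{167}_M$, with homogeneous coordinates $e_h$, $h\in G$, and let $G$ act on it by
\begin{equation}
\label{equation:cocycle}
g\left(\frac{e_h}{e_{h'}}\right)=\frac{c_f(g,h)\,e_{gh}}{c_f(g,h')\,e_{gh'}}.
\end{equation}
This is an action by the cocycle identity, and it descends $\P^{167}_M$ to a Severi--Brauer variety with class $\alpha_f=-\alpha_f$. Therefore $M_f$ and $\widetilde{M}_f$ are stably isomorphic over $M$.

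In the rest of this section we take $M=L$.

\begin{lemma}
\label{lemma:upper}
Let $\Sigma\subset\A^2$ be the support of the divisor of $f\tau(f)$. Every unramified element of $E=L_f(\z)$ has the form $\Nm(e)\,b$, where $e\in E^*$, and $b\in L^C$ has neither zeros nor poles on $\A^2\setminus\Sigma$. In particular, $\Un(L(\z))$ is trivial.
\end{lemma}

\begin{proof}
By \eqref{equation:conic}, the field $E$ is the function field of $\P^1_L\times\A^d_L$, on which $C$ acts by semilinear automorphisms. Let $a$ be unramified. Its divisor on this variety is $C$-invariant, and each multiplicity is divisible by the order of the stabilizer of the component. So it equals $\sum_{g\in C}g(\Delta)$ for some divisor $\Delta$. The Picard group is $\Z$ with the trivial action. Hence $\Delta$ is the divisor of some $e\in E^*$, and $b=a/\Nm(e)$ lies in $L^C$. It is unramified in $E$.

Let $\Gamma\subset\A^2$ be an irreducible curve not contained in $\Sigma$, and let $C_\Gamma$ be its stabilizer. There is a unique extension $w$ of $\mathrm{ord}_\Gamma$ to $E$ for which $\zeta$ and the variables $\z$ are units with residues algebraically independent over $k(\Gamma)$. Its value group is $\Z$. Since $f\tau(f)$ is a unit along $\Gamma$, uniqueness and \eqref{equation:conic} give $C_w=C_\Gamma$. So $|C_\Gamma|$ divides $\mathrm{ord}_\Gamma(b)$. The norm of an equation of $\Gamma$ vanishes to order $|C_\Gamma|$ along each curve in the orbit of $\Gamma$, and along no other curve in $\A^2$. Dividing $b$ by powers of such norms, we obtain the first assertion.

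The same argument, without the variable $\zeta$ and with $\Sigma=\varnothing$, shows that every unramified element of $L(\z)$ is a norm times a constant.
\end{proof}

\begin{lemma}
\label{lemma:lower}
Let $a_1,\ldots,a_{2d}\in k^*$ be distinct. Put
$$
p_j=\frac{\theta-a_{2j-1}}{\theta-a_{2j}},\qquad f=p_1\cdots p_d,\qquad E=L_f(\z).
$$
Then $p_1^2,\ldots,p_d^2$ are unramified in $E$, and the product of a non-empty subset of them is never a norm. Moreover, $2^d\leqslant|\Un(E)|\leqslant 4^{4d}$.
\end{lemma}

\begin{proof}
To see that $p_j^2$ is unramified, it is enough to show that $w(p_j)$ is even for every $C$-invariant discrete valuation $w$ of $E$ that is trivial on $k$. Suppose that $w(p_j)$ is odd. Then $\theta$ has residue $a_{2j-1}$ or $a_{2j}$. The other factors of $f$ are then units, so $w(f)$ is odd. By \eqref{equation:conic},
$$
w(f)+w\big(\tau(f)\big)=w\big(\zeta\rho(\zeta)\big)=2w(\zeta).
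$$
Hence $w(\tau(f))\ne0$, and $\theta'$ also has residue in $\{a_1,\ldots,a_{2d}\}$. Since $k[x,y]$ is finite over $k[\theta,\theta']$, the valuation $w$ is centered at a closed point of $\A^2$. This point is $C$-fixed and $\theta$ does not vanish there, contrary to Lemma~\ref{lemma:theta}.

Let $p$ be the product of a non-empty subset of the $p_j$, and suppose that $p^2$ is a norm from $E$. Since $\chi$ is twice an injective character of $C$, the class $(\chi,p)$ is split by $E^C$. By Amitsur's theorem, it equals $0$ or $(\chi,f\tau(f))$ in $\Br(L^C)$. Thus $p^2$ or $(pf\tau(f))^2$ is a norm from $L$. The order of a norm along a $C$-invariant irreducible curve is divisible by $4$. But $p^2$ has order $2$ along one of the curves $\theta=a_j$, and $(pf\tau(f))^2$ has order $2$ along the curve $\theta'=a_1$. This contradiction proves the second assertion and the lower bound.

By Lemmas~\ref{lemma:upper} and~\ref{lemma:theta}, every element of $\Un(E)$ is represented by a monomial in the $4d$ polynomials $\theta-a_j$ and $\theta'-a_j$. Their fourth powers are norms, which gives the upper bound.
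\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:main}

Put $(a_1,a_2)=(1,-1)$ if $\ch(k)\ne2$. If $\ch(k)=2$, let $a_1$ and $a_2$ be the primitive cube roots of unity. From now on
$$
f=\frac{\theta-a_1}{\theta-a_2},\qquad f_t=\varphi_t(f),\qquad E_t=L_{f_t},
$$
where $t\in k^*$. The $G$-field $E_t$ is purely transcendental of degree $3$ over $k$. So it defines an embedding $\iota_t\colon G\hookrightarrow\Cr_3(k)$.

\begin{lemma}
\label{lemma:local}
The embeddings $\iota_t$ satisfy assertion (i) of Theorem~\ref{theorem:main}.
\end{lemma}

\begin{proof}
If $H$ has no elements of order $4$, then the conic splits over $L^H$ by Lemma~\ref{lemma:restriction}(i). So $E_t\cong L(z)$ as an $H$-field. Since $\varphi_t$ commutes with $D$, it follows from \eqref{equation:conic} that $\varphi_t$ extends by $\zeta\mapsto\zeta$ to an isomorphism of $D$-fields $E_1\to E_t$. Conjugating it by $g\in G$, we get an isomorphism of $gDg^{-1}$-fields. By Lemma~\ref{lemma:subgroups}, these cases cover all proper subgroups other than $\SS_4$.
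\end{proof}

\begin{lemma}
\label{lemma:global}
Let $H=G$, or let $\ch(k)\ne2$ and $H\in\{H_1,H_2\}$. Suppose that $v(s)=0$ and $v(t)>0$ for some admissible valuation $v$ of $k$. Then $\iota_s(H)$ and $\iota_t(H)$ are not stably conjugate.
\end{lemma}

\begin{proof}
Suppose that they are. Then, for large enough $\z$ and $\z'$, there is a $k$-isomorphism
$$
q\colon E_t(\z')\longrightarrow E=\widetilde{L}_{f_s}(\z)
$$
that is equivariant up to an automorphism of $H$, and $E$ is isomorphic over $L$ to a field $E_s(\z'')$. Composing $q$ with an element of $H$, we may assume that this automorphism preserves $C$.

We first extend $v$ to $E$. Define the valuation of a polynomial in $x_1,x_2,x_3$, the $e_h$ and $\z$ to be the minimum of the valuations of its coefficients. This gives a valuation $w$ of $E$. Its restriction to $L$ is $G$-invariant, because $G\subset\mathrm{GL}_3(\mathcal{O})$. Since $v(s)=0$, the function $f_s$ is a unit, and its residue is the function $f_{\bar{s}}$ over $\kappa$, where $\bar{s}\in\kappa^*$ is the residue of $s$. So all values of the cocycle $c_{f_s}$ are units. By \eqref{equation:cocycle}, the valuation $w$ is $G$-invariant, and its residue field is the $G$-field $\widetilde{L}_{f_{\bar{s}}}(\z)$ constructed over $\kappa$.

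By Lemma~\ref{lemma:lower}, transported by $\varphi_s$, the element $f_s^2$ is unramified in $E$. So we can apply Lemma~\ref{lemma:upper} to $q^{-1}(f_s^2)$. We get
\begin{equation}
\label{equation:key}
f_s^2=\Nm(e)\,q(b),
\end{equation}
where $e\in E^*$, and $b$ is a constant times a Laurent monomial in the four irreducible polynomials $\varphi_t(\theta)-a_j$ and $\varphi_t(\theta')-a_j$. Each of these is a constant multiple of a polynomial in $1+\mathfrak{m}[x,y]$. Indeed,
$$
\varphi_t(\theta)-a_j=
\begin{cases}
-a_j+t^2xy+t^4x^4 & \text{if } \ch(k)\ne2,\\
t^{-2}\big(1+t+t^2(\theta-a_j)\big) & \text{if } \ch(k)=2,
\end{cases}
$$
and similarly for $\theta'$. Constants are norms, so we may assume that $b$ is a ratio of two polynomials in $1+\mathfrak{m}[x,y]$.

The restriction of $w\circ q$ to $L\subset E_t$ is an $H$-invariant valuation extending $v$. By Lemmas~\ref{lemma:integral} and~\ref{lemma:irreducible}, the elements $q(x)$ and $q(y)$ lie in the ring of $w$. Therefore $q(b)$ is a unit with residue $1$. Now \eqref{equation:key} gives $4w(e)=0$, so $e$ is a unit. Reducing \eqref{equation:key}, we see that $f_{\bar{s}}^2$ is a norm in $\widetilde{L}_{f_{\bar{s}}}(\z)$. Then it is also a norm in $L_{f_{\bar{s}}}$ with enough invariant variables adjoined. This contradicts Lemma~\ref{lemma:lower} over $\kappa$, transported by $\varphi_{\bar{s}}$.
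\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $R\subset k$ be the subring generated by a transcendence basis of $k$ over its prime field. It is a polynomial ring over $\Z$ or $\F_p$, and $R\ne\F_p$ by assumption. Let $T$ be a set of representatives of the prime elements of $R$ up to units, with the prime $2$ omitted if $\ch(k)=0$. Then $|T|=|k|$. If $s\ne t$ are in $T$, then any extension $v$ of the $t$-adic valuation to $k$ is admissible, and $v(s)=0<v(t)$. Every subgroup $\SS_4\subset G$ is conjugate to $H_1$ or $H_2$. So the theorem follows from Lemmas~\ref{lemma:local} and~\ref{lemma:global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:count}]
Since $|\Cr_n(k)|=|k|$, there are at most $|k|$ classes. So it is enough to find $|k|$ stable conjugacy classes in $\Cr_3(k)$. For uncountable $k$ they are given by Theorem~\ref{theorem:main}. For countable $k$, take the fields of Lemma~\ref{lemma:lower} for $d=1,2,\ldots$ If the subgroups defined by $d$ and $d'$ are stably conjugate, then we may assume that the conjugation preserves $C$, and we get $2^{d'}\leqslant4^{4d}$. So these subgroups lie in infinitely many stable conjugacy classes.
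\end{proof}

\section{Proof of Theorem~\ref{theorem:higher}}
\label{section:higher}

In this section $\ch(k)=0$, and $f$ is the function of Section~\ref{section:main}. Adjoining invariant variables preserves all the required properties. So we may assume that $n=m+3$ with $m\in\{1,2,3\}$. Choose $h_1,\ldots,h_m\in L^D$, defined over $\overline{\Q}$, in the following way:
\begin{itemize}
\item if $m\leqslant2$, take $h_j\in L^{H_j}\setminus L^G$;
\item if $m=3$, take $h_j=h^j$, where $h$ generates the extension $L^D/L^G$.
\end{itemize}
The elements $1,h_1,\ldots,h_m$ are linearly independent over $L^G$. For $m=2$ this holds because $H_1$ and $H_2$ generate $G$, and for $m=3$ because $[L^D:L^G]=21$. Let $u_1,\ldots,u_m$ be $G$-invariant variables. For $t\in k^*$ put
$$
M=L(u_1,\ldots,u_m),\quad \ell=1+\sum_{j=1}^m h_ju_j,\quad F_t=f\cdot\Big(1+\frac{t\theta}{\ell}\Big),\quad R_t=M_{F_t}.
$$
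The $G$-field $R_t$ defines an embedding $G\hookrightarrow\Cr_n(k)$. Put
$$
r=\frac{F_t-\tau(F_t)}{F_t+\tau(F_t)}.
$$
Then $\rho(r)=r$ and $\tau(r)=-r$. The ratio $F_t/(1+r)$ is $D$-invariant, so $R_t=M_{1+r}$ by Lemma~\ref{lemma:restriction}(iii). Furthermore, $L(r)=L(\ell)$, because
$$
\frac{1+r}{1-r}=\frac{f}{\tau(f)}\cdot\frac{\ell+t\theta}{\ell+t\theta'}.
$$

Let $Y\subset\A^3$ be the quadric $\zeta\zeta'=1-r^2$, on which $\rho$ interchanges $\zeta$ and $\zeta'$, and $\tau$ changes the sign of $r$. Projection from the fixed point $\zeta=\zeta'=1$, $r=0$ shows that the function field of $Y$ is generated by
$$
\frac{r}{\zeta+\zeta'-2}\qquad\text{and}\qquad\frac{\zeta-\zeta'}{\zeta+\zeta'-2}.
$$
Thus $Y$ is $D$-birational to the representation $\chi_0\oplus\chi_1$, where $\chi_0$ is the character of $D$ with kernel $C$.

\begin{lemma}
\label{lemma:four}
The embedding defined by $R_t$ is linear on every proper subgroup of $G$ not isomorphic to $\SS_4$.
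\end{lemma}

\begin{proof}
As in Lemma~\ref{lemma:local}, we only have to consider the subgroup $D$. We have $M=L(r,u_2,\ldots,u_m)$. By \eqref{equation:conic}, the $D$-field $M_{1+r}$ is the function field of $Y$ over $L(u_2,\ldots,u_m)$. It is of the form $L(\z)$ by Lemma~\ref{lemma:no-name}.
\end{proof}

\begin{lemma}
\label{lemma:five}
If $m=2$, then $R_t\cong R_1$ as $H_1$-fields and as $H_2$-fields.
\end{lemma}

\begin{proof}
The $L$-automorphism of $M$ given by $u_1\mapsto tu_1+(t-1)/h_1$ and $u_2\mapsto tu_2$ commutes with $H_1$. It takes $\ell$ to $t\ell$, and hence $F_t$ to $F_1$. By Lemma~\ref{lemma:restriction}(ii), it extends to an isomorphism of $H_1$-fields $R_t\to R_1$. For $H_2$, interchange the indices.
\end{proof}

\begin{lemma}
\label{lemma:six}
If $m=3$, then the embedding defined by $R_t$ is linear on $H_1$ and on $H_2$.
\end{lemma}

\begin{proof}
Let $H$ be $H_1$ or $H_2$. Choose representatives $g_1=1,g_2,g_3$ of $H/D$, and put $r_j=g_j(r)$. The elements $g_j(h)$ are distinct and non-zero. By the Vandermonde determinant, the functions $g_j(\ell)$ generate $M$ over $L$. Hence $M=L(r_1,r_2,r_3)$. The $r_j$ span the representation $\mathrm{Ind}_D^H(\chi_0)$, which is isomorphic to $W$ by Lemma~\ref{lemma:irreducible}. So $A=k(r_1,r_2,r_3)$ is an $H$-field, and $R_t=M_{1+r}$ is the function field of $\P^2$ over $A_{1+r}$. By Lemma~\ref{lemma:no-name},
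$$
R_t\cong A_{1+r}(z_1,z_2).
$$

Let $Q$ be the conic over $A^H$ with class $\alpha_{1+r}$. Let $Q'$ be the Weil restriction of $Q\otimes A^D$ along the cubic extension $A^D/A^H$. We compute the function field of $Q'\otimes A$, as an $H$-field, in two ways.

Let $a$ generate $A^D$ over $A^H$, and regard it as an $A^D$-point of $\P^1$. Evaluation at $a$ is an open embedding $\mathrm{Isom}(\P^1,Q)\to Q'$, because $\mathrm{PGL}_2$ acts simply transitively on triples of distinct points. Evaluation at $\infty$ makes $\mathrm{Isom}(\P^1,Q)$ a torsor over $Q$ under $\mathbb{G}_a\rtimes\mathbb{G}_m$, and such a torsor is generically trivial. So $Q'$ is birational to $Q\times\A^2$ over $A^H$, and the function field of $Q'\otimes A$ is $A_{1+r}(z_1,z_2)$.

On the other hand, $Q\otimes A^D$ is obtained by descent from the conic $\zeta\zeta'=1-r_1^2$, by Lemma~\ref{lemma:restriction}(ii). So $Q'\otimes A$ is the product of the three conjugate conics $\zeta_j\zeta_j'=1-r_j^2$. Its function field is that of the variety $Y^3$, with the action of $H$ induced from the action of $D$ on $Y$. This variety is $H$-birational to the representation
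$$
\mathrm{Ind}_D^H(\chi_0\oplus\chi_1)\cong W\oplus\mathrm{Ind}_D^H(\chi_1).
$$
Its function field is of the form $L(\z)$ by Lemma~\ref{lemma:no-name}.
\end{proof}

It remains to tell the fields $R_t$ apart. By Lemmas~\ref{lemma:four} and~\ref{lemma:upper}, the groups $\Un(R_t(\z))$ are trivial, so the argument of Section~\ref{section:main} does not apply. Instead we use the limit $F_0=f$.

Put $B=\P^2\times\P^m$, so that $k(B)=M$. Regard $F_t$ as a rational function $F$ on $B\times\A^1$, where $t$ is the coordinate on $\A^1$. Let $\Omega\subset B\times\A^1$ be the $G$-invariant open set on which all conjugates of $F$ are regular and invertible. Let $\Phi'$ be the function field of a faithful representation of $G$, and put $\Phi=(\Phi')^G$. For a quasi-projective $G$-variety $X$, we denote by $X^\natural$ its twist $(X\otimes_k\Phi')/G$, which is a variety over $\Phi$. We call a $\Phi$-variety \emph{rationally connected} if it is geometrically irreducible and its smooth proper models are geometrically rationally connected.

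\begin{lemma}
\label{lemma:RC}
Let $S$ be a smooth proper rationally connected variety over $\Phi$. Then the image of any $\Phi$-morphism $S\to B^\natural\times\{0\}$ meets $\Omega^\natural$.
\end{lemma}

\begin{proof}
The scheme $S'=S\otimes\Phi'$ is irreducible, and we have a $G$-equivariant morphism $S'\to B$ of $k$-schemes. The image $\xi$ of its generic point is a $G$-fixed point of the scheme $B$. It is enough to show that $F$ is a unit at $(\xi,0)$.

We claim that $\xi$ lies over the generic point of $\P^2$. Since $G$ fixes no closed point of $\P^2$, the only other possibility is that $S'$ dominates a $G$-invariant irreducible curve. The simple group $G$ acts faithfully on the normalization $\Gamma$ of this curve. As $G$ does not embed into $\mathrm{PGL}_2(k)$, the genus of $\Gamma$ is positive. The morphism $S'\to\Gamma$ then factors through $\Spec(\Phi')$, by rational connectedness. It is constant, because $\Phi'$ is purely transcendental over $k$. This proves the claim.

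Thus $\xi$ is a point of $\P^m_L$, and $f$ is a unit there. In homogeneous coordinates $u_0,\ldots,u_m$ we have $F=f\cdot(\Lambda+t\theta u_0)/\Lambda$, where $\Lambda=u_0+\sum h_ju_j$. If $\Lambda$ vanishes at $\xi$, then so do all the forms $g(\Lambda)$. But these span the space of linear forms over $L$, because $1,h_1,\ldots,h_m$ are linearly independent over $L^G$. So $\Lambda$ does not vanish at $\xi$, and $F$ is a unit at $(\xi,0)$.
\end{proof}

\begin{lemma}
\label{lemma:higher-global}
Let $k=\C$, and let $s\ne t$ be elements of a transcendence basis $T$ of $\C$ over $\Q$. Then the subgroups of $\Cr_n(\C)$ defined by $R_s$ and $R_t$ are not stably conjugate.
\end{lemma}

\begin{proof}
Suppose that they are. Then there is an isomorphism $\widetilde{M}_{F_t}(\z)\cong R_s(\z')$. It becomes $G$-equivariant after we change the action on $R_s$ by an automorphism of $G$, which we may assume to preserve $C$. Let $\kappa$ be the algebraic closure of $\Q(T\setminus\{t\})$ in $\C$. The isomorphism is defined over a finite extension of $\kappa(t)$. Hence it is defined over $\kappa((\pi))$, where $t=\pi^e$ for some $e\geqslant1$. From now on we take $\kappa$ as the ground field. The field $R_s$ is defined over $\kappa$.

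Put $Z=\Omega\times\P^{167}\times\P^{d}$, where $d$ is the number of the variables $\z$. The values of $c_F$ are invertible functions on $\Omega$, so \eqref{equation:cocycle} defines an action of $G$ on $Z$. Let $\mathcal{Z}$ be the pull-back of $Z^\natural\to\A^1_\Phi$ to $\Phi[[\pi]]$. It is smooth over $\Phi[[\pi]]$. Its special fiber $Z_0^\natural$ is the twist of a variety with function field $\widetilde{L}_f(u_1,\ldots,u_m,\z)$. Let $X$ be a smooth projective $\Phi$-variety birational to the twist of a $G$-variety with function field $R_s(\z')$. Then the generic fiber of $\mathcal{Z}$ is birational to $X\otimes\Phi((\pi))$. Both $X$ and $Z_0^\natural$ are geometrically rational.

Compactify $\mathcal{Z}$ over $B^\natural\otimes\Phi[[\pi]]$, and resolve singularities without changing $\mathcal{Z}$. We obtain a scheme $\mathcal{X}$ as in Theorem~\ref{theorem:KT}, with a morphism to $B^\natural\otimes\Phi[[\pi]]$. Since $Z\to\Omega$ is proper, the preimage of $\Omega^\natural$ in $\mathcal{X}$ is $\mathcal{Z}$. One component of the special fiber of $\mathcal{X}$ is the closure of $Z_0^\natural$. The other components are disjoint from $\mathcal{Z}$, so they are mapped to the complement of $\Omega^\natural$. By Lemma~\ref{lemma:RC}, the closure of $Z_0^\natural$ is the only rationally connected variety among the components of the strata $\Delta_J$.

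Now compare $\mathcal{X}$ with the constant model $X\otimes\Phi[[\pi]]$ by Theorem~\ref{theorem:KT}, and keep only the classes of rationally connected varieties. We find that $Z_0^\natural$ and $X$ are birational over $\Phi$. Extending scalars to $\Phi'$ and applying Lemma~\ref{lemma:no-name}, we see that the $G$-fields $\widetilde{L}_f$ and $R_s$ are stably isomorphic. So are $L_f$ and $R_s$. But $\Un(L_f(\z))$ is non-trivial for all $\z$ by Lemma~\ref{lemma:lower}, while $\Un(R_s(\z))$ is trivial for all $\z$ by Lemmas~\ref{lemma:four} and~\ref{lemma:upper}. This is a contradiction.
\end{proof}

Theorem~\ref{theorem:higher} follows from Lemmas~\ref{lemma:four}, \ref{lemma:five}, \ref{lemma:six} and~\ref{lemma:higher-global}.

\appendix

\section{Subgroups and representations}
\label{section:group}

The following description of the subgroups of $G$ is classical (see \cite{Atlas}).

\begin{lemma}
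\label{lemma:subgroups}
A Sylow $2$-subgroup $D\subset G$ is dihedral of order $8$, and it is the normalizer in $G$ of its unique cyclic subgroup $C$ of order $4$. There are exactly two subgroups $H_1$ and $H_2$ strictly between $D$ and $G$. They are maximal and isomorphic to $\SS_4$. Every proper subgroup of $G$ that contains an element of order $4$ is conjugate to $C$, $D$, $H_1$ or $H_2$.
\end{lemma}

By Sylow's theorem, in each of the groups $D$, $H_1$, $H_2$, $G$ all cyclic subgroups of order $4$ are conjugate.

Let $\epsilon$ be a root of $\epsilon^2+\epsilon+2=0$. The group $G$ embeds into $\mathrm{SL}_3(\Z[\epsilon,1/2])$ so that its image contains the group $\SS_4$ of all signed permutation matrices of determinant $1$; explicit generators are given in \cite[\S4]{ChSh12}. If $\ch(k)\ne2$, we choose $\epsilon\in k$ and let $W=\langle x_1,x_2,x_3\rangle$ be the resulting representation. We take for $D$ the stabilizer of the line $kx_3$ in this $\SS_4$. If $\ch(k)=2$, we let $W$ be the natural representation of $G\cong\mathrm{GL}_3(\F_2)$, and we take for $D$ the stabilizer of the flag $\langle x_3\rangle\subset\langle x_1,x_3\rangle$. In both cases the action on $\P^2$ is non-trivial, hence faithful, and $D$ acts as in the table of Section~\ref{section:plane}.

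\begin{lemma}
\label{lemma:irreducible}
The representation $W$ is irreducible. If $\ch(k)\ne2$, then its restriction to $H\in\{H_1,H_2\}$ is irreducible and isomorphic to $\mathrm{Ind}_D^H(\chi_0)$, where $\chi_0$ is the character of $D$ with kernel $C$.
\end{lemma}

\begin{proof}
The natural representation of $\mathrm{GL}_3(\F_2)$ is absolutely irreducible. Let $\ch(k)\ne2$. The normal subgroup of order $4$ in $H$ acts on $W$ faithfully and with determinant $1$. So it acts by its three non-trivial characters. The group $H$ permutes them transitively, which proves irreducibility. The group $D$ acts on $kx_3$ by $\chi_0$, so the last assertion follows from Frobenius reciprocity.
\end{proof}

\end{document}
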